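\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}

\title[Short proofs for a family of curves]{Short proofs for a family of curves arising from rational configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Love attached a genus one curve $H_\eta$ to each $\eta\in\GL_2(\QQ)$. He showed that these curves are rarely everywhere locally soluble, and that one rational point forces infinitely many outside an explicit exceptional locus. The second result rests on deciding when $(-1,r)$ has finite order on
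\[y^2=x^3+(1+r^2+s^2)x^2+s^2x.\]

We give simpler proofs of both theorems at full strength. For the torsion theorem, the factorization of division polynomials is replaced by the observation that the $x$-coordinate of each odd multiple of $(-1,r)$ is minus a square. For the density theorem, the only analytic input is a pair of estimates of Mertens. Every computation can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The curves and the theorems}

For a column vector $u=(u_1,u_2)^t$ write $N(u):=u_1^2+u_2^2$. A matrix $\eta\in\GL_2(\QQ)$ determines the curve
\begin{equation}\label{eq:H}
H_\eta:\ y^2=N\left(\eta\begin{pmatrix}z^2-x^2\\2xz\end{pmatrix}\right),
\end{equation}
where the projective coordinates $(x:y:z)$ carry weights $1,2,1$. Love \cite{love} introduced this family to treat several problems about rational distances at once, and proved two main theorems about it. The first says that few members of the family have points over every completion of $\QQ$.

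\begin{thm}[{\cite[Theorem 1.1]{love}}]\label{thm:density}
Write $\mathcal L(X)$ for the set of nonsingular integer matrices $\eta$, with entries in $[-X,X]$, for which $H_\eta$ has a real point and a $\QQ_p$-point for every prime $p$. There is a constant $C>0$ such that, for all $X>1$,
\[\frac{|\mathcal L(X)|}{(2X)^4}<C(\log X)^{-1/4}.\]
\end{thm}

We prove this in Section~\ref{sec:density}. The second theorem, which drives the applications in \cite{love}, concerns the elliptic curves
\[E_{r,s}:\ y^2=x^3+(1+r^2+s^2)x^2+s^2x.\]

\begin{thm}[{\cite[Theorem 1.4]{love}}]\label{thm:torsion}
Suppose that $r\in\QQ$, $s\in\QQ^\times$ and $(r,s)\neq(0,\pm1)$. Then $(-1,r)$ has finite order in $E_{r,s}(\QQ)$ exactly when
\[r=0,\qquad s=\pm1,\qquad\text{or}\qquad 4r^2s=\pm(1-s^2)^2.\]
Its order in these three cases is $2$, $4$ and $8$, respectively.
\end{thm}

The proof occupies Section~\ref{sec:torsion}. It follows that a curve $H_\eta$ with a rational point has infinitely many, unless an explicit polynomial vanishes (Corollary~\ref{cor:infinite}).

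\subsection{The simplification}

Put $R:=(-1,r)$. On $E_{r,s}$ the product $x(P+Q)\,x(P-Q)$ is a square, so $x(R)=-1$ forces every odd multiple of $R$ to have $x$-coordinate of the form $-k^2$. This one fact deals with each unwanted order allowed by Mazur's theorem.
\begin{itemize}
\item The order is not odd, because no odd multiple of $R$ is at infinity.
\item If the order is $6$ or $10$, then the cubic has a root $-k^2$. This gives a subgroup $\ZZ/2\ZZ\times\ZZ/4\ZZ$, and the torsion subgroup is too large.
\item If the order is $12$, then the formula for $x(3R)$ becomes $w^2=k^3+k^2+k$ with $k>0$, which a classical descent rules out.
\end{itemize}

For Theorem~\ref{thm:density}, we write a rank one matrix modulo $p$ as $uv^t$. The local obstruction and its frequency can then be read off from $N(u)$ and $N(v)$, and a mean square computation finishes the proof.

\subsection{Outline}

Section~\ref{sec:prior} compares these arguments with earlier ones and records the sources of the ideas we borrow. Sections~\ref{sec:torsion} and~\ref{sec:density} prove the two theorems and are independent of each other. Section~\ref{sec:application} carries Theorem~\ref{thm:torsion} back to $H_\eta$. No result of \cite{love} is assumed.

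\section{Prior work}\label{sec:prior}

\subsection{Torsion}

Love uses Mazur's theorem and the real components of $E_{r,s}$ to reduce to the orders $2,4,6,8,12$. For each of these he evaluates the division polynomial at $x=-1$, factors it in $\QQ[r,s]$, and finds the rational zeros of every factor. This involves checking that several factors are positive, and determining the rational points on the two curves $y^2=s^4+14s^2+1$ and $y^2=k^3+k^2+k$.

We also use Mazur's theorem, but we need neither the division polynomials nor the first auxiliary curve. The second curve cannot be avoided (Remark~\ref{rmk:needed}). It leads to the classical equation $x^4+x^2y^2+y^4=z^2$ (see \cite[Chapter 4]{mordell}), and we include the descent for completeness.

The formulas for $x(2P)$ and $x(P+Q)\,x(P-Q)$ are, up to scaling, those of Montgomery \cite[Section 10.3.1]{montgomery}. The square class of the $x$-coordinate is the usual invariant in descent by $2$-isogeny \cite[Chapter 3]{st}. The subgroup $\ZZ/2\ZZ\times\ZZ/4\ZZ$ on $y^2=x(x+u^2)(x+v^2)$ is also well known. It appears in work on rational distances by Halbeisen and Hungerb\"uhler \cite{hh} and by Love \cite{loveroot}, who combines it with Mazur's theorem to find the torsion of $E_{0,s}$. What we add is that $E_{r,s}$ must have this shape whenever the order of $R$ is twice an odd number.

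\subsection{Local solubility}

Serre \cite{serre} used the large sieve to bound the number of locally soluble conics in a family, and Loughran and Smeets \cite{ls} extended his method to general fibrations. The proof of Theorem~\ref{thm:density} in \cite{love} combines an obstruction modulo $p$ with the multidimensional large sieve and Wirsing's theorem on multiplicative functions. Love credits the analytic part to Sun-Kai Leung.

Our obstruction is Love's, in different coordinates. In place of the two analytic theorems we give a direct argument of about half a page. Its ingredients are standard: Selberg's weights \cite{selberg}, written in an orthogonal basis, and a first moment form of Rankin's trick.

\section{Torsion in the family}\label{sec:torsion}

\subsection{Assumptions and notation}

In this section $r$ and $s$ are as in Theorem~\ref{thm:torsion}, and we set $A:=1+r^2+s^2$, $E:=E_{r,s}$ and $R:=(-1,r)$. Since $A>0$, $s^2>0$ and
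\[A^2-4s^2=\bigl(r^2+(1-s)^2\bigr)\bigl(r^2+(1+s)^2\bigr)>0,\]
the roots of $x^3+Ax^2+s^2x$ are $0$ and two distinct negative numbers with product $s^2$. We quote one result.

\begin{thm}[{Mazur \cite[Theorem 8]{mazur}}]\label{thm:mazur}
The group of rational torsion points on an elliptic curve over $\QQ$ is isomorphic to $\ZZ/n\ZZ$ with $1\le n\le 10$ or $n=12$, or to $\ZZ/2\ZZ\times\ZZ/2n\ZZ$ with $1\le n\le4$. In particular it has at most $16$ elements.
\end{thm}

\subsection{Two classical lemmas}

\begin{lem}\label{lem:formulas}
Let $P=(x_1,y_1)$ and $Q=(x_2,y_2)$ be affine points of $E(\QQ)$.
\begin{enumerate}
\item[(a)] If $y_1\ne0$, then $x(2P)=\left(\dfrac{x_1^2-s^2}{2y_1}\right)^2$.
\item[(b)] If $x_1,x_2$ are distinct and nonzero, then $P\pm Q$ are affine and
\[x(P+Q)\,x(P-Q)=\left(\frac{x_1x_2-s^2}{x_1-x_2}\right)^2.\]
\item[(c)] The point $P$ has order $4$ if and only if $x_1^2=s^2$.
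\end{enumerate}
\end{lem}

\begin{proof}
A line $y=\lambda x+\nu$ meets $E$ in three points whose $x$-coordinates have product $\nu^2$. The tangent at $P$ has $\nu=x_1(s^2-x_1^2)/(2y_1)$, which gives (a). For the lines joining $P$ to $Q$ and to $-Q$, the two values of $\nu$ have product
\[\frac{x_2^2y_1^2-x_1^2y_2^2}{(x_1-x_2)^2}=x_1x_2\,\frac{x_1x_2-s^2}{x_1-x_2},\]
which gives (b).

If $P$ has order $4$, then $x(2P)$ is a root of the cubic, and it is nonnegative by (a). It is therefore $0$, and $x_1^2=s^2$. Conversely, if $x_1^2=s^2$ then $y_1\neq0$, because the nonzero roots are distinct with product $s^2$. So (a) gives $2P=(0,0)$.
\end{proof}

\begin{lem}\label{lem:descent}
If $k$ is a positive rational number, then $k^3+k^2+k$ is not a square in $\QQ$.
\end{lem}

\begin{proof}
Suppose it is, and write $k=m/n$ with $m,n$ coprime and positive. The pairwise coprime integers $m$, $n$ and $m^2+mn+n^2$ have square product, so each is a square. Hence
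\[x^4+x^2y^2+y^4=z^2\]
has a solution in positive integers with $\gcd(x,y)=1$. Take one with $xy$ minimal. Modulo $4$ we see that $x$ and $y$ are not both odd, so we may assume that $y=2t$ and that $x,z$ are odd. With $h:=x^2+2t^2$ the equation reads
\[\frac{z+h}2\cdot\frac{z-h}2=3t^4.\]
A prime dividing both factors would divide $t$ and $h$, hence $y$ and $x$. The factors are therefore $\alpha^4$ and $3\beta^4$ in some order, for positive integers with $\alpha\beta=t$. Subtracting them gives
\[x^2+2\alpha^2\beta^2=\pm(\alpha^4-3\beta^4).\]
The minus sign would give $x^2+(\alpha^2+\beta^2)^2=4\beta^4$, which is impossible modulo $4$ as $x$ is odd. So the sign is plus. Then $\alpha^2-\beta^2$ is positive and odd, and
\[\frac{\alpha^2-\beta^2+x}2\cdot\frac{\alpha^2-\beta^2-x}2=\beta^4.\]
These factors are coprime, since a common prime would divide $x$ and $\beta$. Thus they equal $\gamma^4$ and $\delta^4$ for coprime positive integers with $\gamma\delta=\beta$. Adding them gives $\gamma^4+\gamma^2\delta^2+\delta^4=\alpha^2$, and $\gamma\delta\le t<xy$ contradicts minimality.
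\end{proof}

\subsection{Proof of Theorem~\ref{thm:torsion}}

The point $R$ has order $2$ exactly when $r=0$, and by Lemma~\ref{lem:formulas}(c) it has order $4$ exactly when $s^2=1$. Assume from now on that $r\ne0$ and $s^2\ne1$. Then
\[x(2R)=w^2,\qquad\text{where } w:=\frac{1-s^2}{2r}\neq0.\]
By Lemma~\ref{lem:formulas}(c) applied to $2R$, the order of $R$ is $8$ exactly when $w^2=\pm s$, that is, when $4r^2s=\pm(1-s^2)^2$. It remains to exclude any finite order $n\notin\{2,4,8\}$.

We claim that for every odd $m\ge-1$, the point $mR$ is affine and $-x(mR)$ is a nonzero rational square. This is clear for $m=\pm1$. If it holds for $m-2$ and $m$, apply Lemma~\ref{lem:formulas}(b) to $P=mR$ and $Q=2R$. Here $x_1<0<x_2$, so $x((m+2)R)\,x((m-2)R)$ is a nonzero square, and the claim holds for $m+2$.

In particular $n$ is even, so Theorem~\ref{thm:mazur} leaves $n\in\{6,10,12\}$.

\begin{itemize}
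\item Suppose $n=6$ or $n=10$. By the claim, $\frac n2R=(-u^2,0)$ with $u\in\QQ^\times$. The other nonzero root of the cubic is then $-v^2$, where $v:=s/u$. So all the $2$-torsion is rational, and $A=u^2+v^2$. As $A+2s=(u+v)^2$, the point $(s,s(u+v))$ lies on $E$, and it has order $4$ by Lemma~\ref{lem:formulas}(c). Thus $E(\QQ)$ contains $\ZZ/2\ZZ\times\ZZ/4\ZZ$, as well as the point $2R$ of order $3$ or $5$. It has at least $24$ torsion points, contradicting Theorem~\ref{thm:mazur}.

\item Suppose $n=12$. Lemma~\ref{lem:formulas}(b), applied to $2R$ and $R$, gives
\[x(3R)=-k^2,\qquad\text{where } k:=\frac{w^2+s^2}{w^2+1}>0.\]
Since $3R$ has order $4$, we have $s^2=k^4$, and so $k\neq1$. The definition of $k$ now reads $w^2(k-1)=k^4-k$. Hence $w^2=k^3+k^2+k$, contradicting Lemma~\ref{lem:descent}.\qed
\end{itemize}

\begin{rmk}\label{rmk:needed}
The last step is reversible. Given rational $k>0$ and $w$ with $w^2=k^3+k^2+k$, we would have $k\ne1$, and the choice $s=k^2$, $r=(1-k^4)/(2w)$ would make $R$ a point of order $12$. So any proof of Theorem~\ref{thm:torsion} also proves Lemma~\ref{lem:descent}.
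\end{rmk}

\section{Counting locally soluble curves}\label{sec:density}

\subsection{Local obstructions}

For an odd prime $p$, let $V_p$ be the set of $u\in\FF_p^2$ for which $N(u)$ is not a square (in particular, not zero). Define
\[\Omega_p:=\{uv^t:u,v\in V_p\},\qquad \omega_p:=|\Omega_p|/p^4.\]

\begin{lem}\label{lem:local}
If a nonsingular integer matrix $\eta$ reduces modulo $p$ to an element of $\Omega_p$, then $H_\eta(\QQ_p)=\emptyset$. Moreover $\omega_p<\frac12$ and $\omega_p=\frac1{4p}+O(p^{-2})$.
\end{lem}

\begin{proof}
Let $\eta\equiv uv^t$ with $u,v\in V_p$, and suppose $(x:y:z)\in H_\eta(\QQ_p)$. Scale so that $x,z$ lie in $\ZZ_p$ and one of them is a unit. Then $y\in\ZZ_p$, and $e:=(z^2-x^2,2xz)^t$ is nonzero modulo $p$. In $\FF_p$ we have $y^2=N(u)(v\cdot e)^2$, which forces $v\cdot e=0$. So $e$ is a nonzero multiple of $(-v_2,v_1)^t$, and $N(e)$ is not a square. But $N(e)=(x^2+z^2)^2$.

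Let $\epsilon:=\left(\frac{-1}p\right)$. For $t\in\FF_p^\times$ the smooth conic $N(u)=t$ has $p+1$ projective points, of which $1+\epsilon$ are at infinity. Hence $|V_p|=\frac12(p-1)(p-\epsilon)$. Each element $uv^t$ of $\Omega_p$ comes from exactly $p-1$ pairs, namely $(\lambda u,\lambda^{-1}v)$ for $\lambda\in\FF_p^\times$. So $|\Omega_p|=\frac14(p-1)(p-\epsilon)^2$, which gives both estimates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

All implied constants below are absolute. We use Mertens' estimates \cite[Theorems 425 and 427]{hw}:
\[\sum_{p\le Y}\frac{\log p}p=\log Y+O(1),\qquad \sum_{p\le Y}\frac1p=\log\log Y+O(1).\]
By enlarging $C$ we may assume that $X$ is large. Let $B$ be the set of all $2\times 2$ integer matrices with entries in $[-X,X]$, let $Y:=X^{1/4}$, and let $D$ be the product of the odd primes up to $Y$. For $p\mid D$ set
\[g_p:=\frac{\omega_p}{1-\omega_p},\qquad
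f_p(\eta):=\begin{cases}-1&\text{if }(\eta\bmod p)\in\Omega_p,\\ g_p&\text{otherwise.}\end{cases}\]
Then $|f_p|\le1$, and over the matrices modulo $p$ the function $f_p$ has mean $0$ and mean square $g_p$. For $m\mid D$ put $g_m:=\prod_{p\mid m}g_p$ and $f_m:=\prod_{p\mid m}f_p$, and define
\[F:=\sum_{m\mid D,\ m\le Y}f_m,\qquad S:=\sum_{m\mid D,\ m\le Y}g_m\ \ge1.\]
By Lemma~\ref{lem:local}, $F(\eta)=S$ for every $\eta\in\mathcal L(X)$.

Let $m,n\le Y$ divide $D$. By the Chinese remainder theorem, the mean of $f_mf_n$ over the matrices modulo $mn$ is $g_m$ if $m=n$, and $0$ otherwise. Its mean over $B$ differs from this by $O(mn/X)$, because disjoint cubes of side $mn$ fill all but a proportion $O(mn/X)$ of $B$. So the mean of $F^2$ over $B$ is $S+O(Y^4/X)=S+O(1)$, and
\begin{equation}\label{eq:sieve}
\frac{|\mathcal L(X)|}{|B|}\le\frac{S+O(1)}{S^2}\ll\frac1S.
\end{equation}

We compare $S$ with the complete sum
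\[G:=\sum_{m\mid D}g_m=\prod_{p\mid D}\frac1{1-\omega_p}\ge\exp\Bigl(\sum_{p\mid D}\omega_p\Bigr)\gg(\log Y)^{1/4}.\]
For a fixed prime $p\mid D$, the terms with $p\mid m$ add up to $Gg_p/(1+g_p)=G\omega_p$. Therefore
\[(G-S)\log Y\le\sum_{m\mid D}g_m\log m=G\sum_{p\mid D}\omega_p\log p=G\left(\tfrac14\log Y+O(1)\right).\]
For large $X$ this gives $S\ge G/2\gg(\log X)^{1/4}$. Since $|B|\ll X^4$, the theorem follows from \eqref{eq:sieve}.\qed

\section{Application to curves with a rational point}\label{sec:application}

We finish by deducing Love's criterion for $H_\eta(\QQ)$ to be infinite. The parameters $r,s$ below are those of \cite[Lemma 3.2]{love}. Completing a square takes the place of the computation of the Jacobian used there.

Let $J:=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. Given $(x_0:y_0:z_0)\in H_\eta(\QQ)$, put $e:=(z_0^2-x_0^2,2x_0z_0)^t$. Then $e\ne0$, so $y_0^2=N(\eta e)\ne0$, and we may define
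\[r:=\frac{(\eta e)\cdot(\eta Je)}{y_0^2},\qquad s:=\frac{(x_0^2+z_0^2)^2\det\eta}{y_0^2}\ne0.\]
These are the coordinates of $\eta Je$ in the orthogonal basis $\eta e,\,J\eta e$:
\begin{equation}\label{eq:rs}
\eta Je=r\,\eta e+s\,J\eta e.
\end{equation}

\begin{cor}\label{cor:infinite}
If $r(1-s^2)\bigl(16r^4s^2-(1-s^2)^4\bigr)\neq0$, then $H_\eta(\QQ)$ is infinite.
\end{cor}

\begin{proof}
For $t\in\QQ$ define $x,z\in\QQ$ by $z+ix=(z_0+ix_0)(1+it)$. Distinct values of $t$ give distinct ratios $(x:z)$. Squaring shows that $(z^2-x^2,2xz)$ is the vector $(1-t^2)e+2tJe$. So by \eqref{eq:rs}, the right side of \eqref{eq:H} equals
\[y_0^2(q^2+4s^2t^2),\qquad\text{where } q:=1+2rt-t^2.\]
It suffices to make $q^2+4s^2t^2$ a square for infinitely many $t$.

By Theorem~\ref{thm:torsion} there are infinitely many rational points $(U,V)$ with $U\neq-s^2$ on $E_{r,s}$, whose equation can be written as
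\[V^2=r^2U^2+U(U+1)(U+s^2).\]
For each of them define $t$ by $V=(U+s^2)t-rU$. Substituting and dividing by $U+s^2$ gives $U^2+qU=s^2t^2$, that is,
\[q^2+4s^2t^2=(q+2U)^2.\]
A given $t$ allows at most two values of $U$, and $t$ and $U$ determine $V$. Hence infinitely many values of $t$ occur.
\end{proof}

\end{document}
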